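\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\begin{document}

\baselineskip=18pt

\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\pse}{\vspace{0.2cm}}
\newcommand{\ptl}{\partial}
\newcommand{\dlt}{\delta}
\newcommand{\sgm}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\vf}{\varphi}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\oAp}{\overline{\mathcal{A}'}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{Der}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\for}{\mbox{for}}

\begin{center}{\Large \bf Isomorphisms of Automorphism Groups\\[1mm] of Affine Varieties}\end{center}
\begin{center}
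Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\begin{abstract}
The locally nilpotent vector fields on an affine variety in characteristic 0 span a Lie algebra, which for the affine space is the divergence-free Lie algebra of Special type. In this paper, we prove that if this Lie algebra is not abelian, then every isomorphism from it, or from the automorphism ind-group, onto the corresponding object of another affine variety is induced by a unique birational map. We deduce that normal flexible affine varieties are classified by their automorphism ind-groups, and that a normal affine variety with a nontrivial $SL_2$-action is determined by its automorphism ind-group among all normal affine varieties.
\end{abstract}

\section{Introduction}

The automorphisms of an affine variety form an infinite-dimensional algebraic group, or ind-group (cf. [FK]). A basic problem about these groups is to decide which affine varieties they determine. Kraft [K] proved that the affine space is determined by its automorphism ind-group. Analogous theorems were obtained for Danielewski surfaces by Leuenberger and Regeta [LR] and by Liendo, Regeta and Urech [LRU2], for $n$-dimensional normal $SL_n$-varieties by Regeta [R], and for smooth spherical varieties other than tori by Regeta and van Santen [RS1]. Over an uncountable field, the abstract group suffices for the affine space [CRX], and for toric and smooth spherical varieties other than tori [LRU1], [RS2]. It does not suffice in general, since generic Danielewski surfaces have abstractly isomorphic automorphism groups (cf. [LR]). Each of these results relies on an explicit description of the group or on a classification of the varieties concerned. To our knowledge, the problem has remained open for the flexible varieties of [AFKKZ], which have very large automorphism groups but no classification. In this paper, we shall solve it for normal flexible varieties, and for all normal affine varieties with a nontrivial action of a semisimple group. We now set up the precise statements.

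The base field $\F$ is algebraically closed of characteristic 0, varieties are irreducible, and $\mathbb{N}=\{0,1,2,...\}$. Homomorphisms and derivations of algebras are $\F$-linear. Let $X$ be an affine variety with coordinate ring $\A=\F[X]$ and function field $\K=\F(X)$. We identify $\Aut(X)$ with the automorphism group of $\A$, and we extend automorphisms and derivations of $\A$ to $\K$. The ind-group structure is characterized by the property that the morphisms from a variety $T$ to $\Aut(X)$ are the algebraic families of automorphisms parametrized by $T$. The identity component is denoted by $\Aut^{\circ}(X)$.

A derivation $\ptl$ of $\A$ is {\it locally nilpotent} if each element of $\A$ is killed by a power of $\ptl$. The maps $t\mapsto e^{t\ptl}$ given by such derivations are exactly the actions of the additive group $\mathbb{G}_a$ on $X$. These actions generate a subgroup $\SAut(X)$ of $\Aut^{\circ}(X)$. Set
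$$\N(X)=\{\ptl\in\der\A\mid \ptl\neq 0\;\mbox{is locally nilpotent}\},\qquad \cS(X)=\mbox{Span}_{\F}\:\N(X).\eqno(1.1)$$
The space $\cS(X)$ is a Lie algebra (cf. Lemma 2.1). It is nonabelian precisely when $X$ has two $\mathbb{G}_a$-actions that do not commute. For the affine space, $\cS(\mathbb{A}^n)$ consists of all polynomial vector fields with divergence zero. The {\it Derksen algebra} of $X$ is
$$\Delta(X)=\mbox{the subalgebra of $\A$ generated by the kernels $\A^{\ptl}$ of all }\ptl\in\N(X).\eqno(1.2)$$

An {\it invariant divisor} of $X$ is a prime divisor stable under $\SAut(X)$; equivalently, its ideal is stable under $\cS(X)$. The variety $X$ is {\it flexible} if the values of the elements of $\N(X)$ span the tangent space at every smooth point [AFKKZ]. A normal flexible variety has no invariant divisor. If its dimension is at least 2, then its Lie algebra (1.1) is nonabelian (cf. Lemma 2.2). Our result is the following.
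\psp

{\bf Main Theorem}. {\it Let $X$ and $Y$ be affine varieties such that $\cS(X)$ is nonabelian.

(1) Every Lie algebra isomorphism $\cS(X)\to\cS(Y)$, and every ind-group isomorphism $\Aut(X)\to\Aut(Y)$ or $\Aut^{\circ}(X)\to\Aut^{\circ}(Y)$, is the conjugation by a unique isomorphism $\theta:\F(X)\to\F(Y)$. The corresponding birational map conjugates $\SAut(X)$ onto $\SAut(Y)$, and restricts to an isomorphism between dense open subsets stable under these groups.

(2) If $X$ and $Y$ are normal, then this map is an isomorphism $X\cong Y$ in each of the following cases:

(a) $X$ admits a nontrivial action of $SL_2$;

(b) neither $X$ nor $Y$ has an invariant divisor, for instance, both are flexible;

(c) $\dim X=2$;

(d) $X$ has no invariant divisor, and either $\F[X]$ is integral over $\Delta(X)$ or the divisor class group of $Y$ is a torsion group.}
\psp

In particular, two normal flexible affine varieties are isomorphic if and only if their automorphism ind-groups are isomorphic. (In dimension at most 1, the only such varieties are the point and the line.) In (a), nothing is assumed about the dimension or the orbits. This case includes all positive-dimensional affine homogeneous spaces of semisimple groups, all nontoric normal affine spherical varieties, singular or not, and all products $Z\times\mathbb{A}^2$ with $Z$ normal and affine.

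Taking $Y=X$ in any case of (2), we find that the automorphism group of the Lie algebra $\cS(X)$ is $\Aut(X)$, and that all automorphisms of the ind-group $\Aut(X)$ are inner. These two statements were known for the affine space [B], [KR], [KYE], [K] and for Danielewski surfaces [LR].

The hypothesis on $\cS(X)$ cannot be omitted. For a smooth affine curve $C$ of positive genus, the ind-group $\Aut^{\circ}(C\times\mathbb{A}^1)=\F^{\times}\ltimes\F[C]$ does not depend on $C$ up to isomorphism. By a recent theorem of Perepechko [P], which we shall not use, the varieties excluded by the hypothesis are exactly those for which $\Aut^{\circ}(X)$ is an increasing union of algebraic groups. Some extra condition is also needed in (2): Example 2.6 gives a smooth threefold and a singular normal threefold with the same automorphism ind-group and the same nonabelian Lie algebra (1.1). We do not know whether the condition on $Y$ in (b) can always be dropped.

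Our method comes from the work of Su and Xu [SX] on the isomorphism classes of divergence-free Lie algebras. Given an isomorphism $\sgm$, they recovered the underlying commutative algebra by comparing the multiples of a locally nilpotent element $\ptl$ with the multiples of $\sgm(\ptl)$. This leads to a formula of the shape
$$\sgm(f\ptl)=\theta(f)\sgm(\ptl)\qquad\for\;\;f\in\A^{\ptl}\eqno(1.3)$$
(cf. (4.79) and (4.86) in [SX]). The same multiples are a main tool in [AFKKZ], [K] and [CRX]. Su and Xu worked with a grading, which is not available on a general variety. Moreover, $\cS(X)$ is usually not an $\A$-module, so the reconstruction theorems for the full Lie algebra of vector fields [SP], [Gr], [Si] do not apply to it. We shall obtain (1.3) from a quadratic identity in the adjoint representation. Then we shall glue the maps belonging to different $\ptl$ by treating iterated brackets as differential operators.

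Section 2 contains the properties of $\cS(X)$ that we need, together with the example. In Section 3, we shall recover the function field from the Lie algebra. The passage from function fields to varieties, and from Lie algebras to groups, is carried out in Section 4.

\section{Basic Properties of the Lie Algebra $\cS(X)$}

In this section, we shall work with a single affine variety $X$ of dimension $n$. We abbreviate
$$\N=\N(X),\qquad\cS=\cS(X),\qquad\Delta=\Delta(X),\qquad\V=\der\K.\eqno(2.1)$$
Thus $\V$ is an $n$-dimensional vector space over $\K$.

We recall some standard facts about an element $\ptl\in\N$ (cf. [F], Chapter 1). If $0\neq f\in\A^{\ptl}$, then $f\ptl\in\N$. If $\ptl(h)\in h\A$, then $\ptl(h)=0$. Every nonzero $\ptl$-stable ideal contains a nonzero element of $\A^{\ptl}$. There exists $s\in\A$ with $\ptl(s)\neq0=\ptl^2(s)$. Any such $s$ is transcendental over $\A^{\ptl}$ and satisfies
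$$\A[\ptl(s)^{-1}]=\A^{\ptl}[\ptl(s)^{-1}][s].\eqno(2.2)$$
Hence $\A^{\ptl}$ has transcendence degree $n-1$, and
$$\{\xi\in\V\mid\xi(\A^{\ptl})=0\}=\K\ptl.\eqno(2.3)$$
Finally, $\ptl$ is also a locally nilpotent derivation of the normalization of $\A$, because $\mathbb{G}_a$-actions lift to the normalization.
\psp

{\bf Lemma 2.1}. {\it For $\dlt\in\N$ and $\xi\in\der\A$, the sum
$$e^{t\dlt}\xi e^{-t\dlt}=\sum_{i\geq0}\frac{t^i}{i!}\ad_{\dlt}^i(\xi)\eqno(2.4)$$
is finite. The space $\cS$ is a Lie subalgebra of $\der\A$, and $\Delta$ is stable under $\cS$.}
\psp

{\it Proof}. For $a\in\A$, the element $\ad_{\dlt}^i(\xi)(a)=\sum_j(-1)^j\binom{i}{j}\dlt^{i-j}\xi\dlt^j(a)$ is zero when $i$ is large. As $\A$ is finitely generated, (2.4) is a finite sum. If $\xi\in\N$, then (2.4) lies in $\N$ for all $t\in\F$. So all its coefficients, among them $[\dlt,\xi]$, lie in $\cS$. Likewise, $\Delta$ is stable under every $e^{t\dlt}$, and therefore under $\dlt$.$\qquad\Box$
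\psp

{\bf Lemma 2.2}. {\it The Lie algebra $\cS$ is nonabelian if and only if $\N$ contains two $\K$-linearly independent elements. In this case, there are infinitely many distinct lines $\K\dlt$ with $\dlt\in\N$, and $\K$ is the field of fractions of $\Delta$.}
\psp

{\it Proof}. Let $\ptl,\dlt\in\N$. Suppose first that $\dlt\in\K\ptl$. Let $Q$ be the field of fractions of $\A^{\ptl}=\A^{\dlt}$. By (2.2), $\ptl$ and $\dlt$ are locally nilpotent $Q$-linear derivations of a polynomial ring $Q[s]$. So both are $Q$-multiples of $d/ds$, and they commute.

Suppose next that $\ptl$ and $\dlt$ are $\K$-linearly independent. By (2.3), there exists $f\in\A^{\ptl}$ with $\dlt(f)\neq0$. Since
$$[f\ptl,\dlt]-f[\ptl,\dlt]=-\dlt(f)\ptl\notin\K\dlt,\eqno(2.5)$$
we have $[\eta,\dlt]\notin\K\dlt$ for $\eta=\ptl$ or for $\eta=f\ptl$. In particular, $\cS$ is nonabelian. Set $\dlt_t=e^{t\eta}\dlt e^{-t\eta}\in\N$. A line containing $\dlt_t$ for infinitely many $t\in\F$ would contain both $\dlt$ and $[\eta,\dlt]$ by (2.4), which is impossible. So infinitely many of the lines $\K\dlt_t$ are distinct.

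For a suitable $j$, the element $s=\dlt^j(f)$ satisfies $\dlt(s)\neq0=\dlt^2(s)$. It lies in $\Delta$ by Lemma 2.1. Now (2.2) for $\dlt$ shows that $\Delta$ generates the field $\K$.$\qquad\Box$
\psp

{\bf Lemma 2.3}. {\it Assume that $\cS$ is nonabelian. If an endomorphism $\tau$ of the field $\K$ commutes with all elements of $\N$, or with all elements of $\SAut(X)$, then $\tau$ is the identity.}
\psp

{\it Proof}. The second condition implies the first. Indeed, let $\ptl\in\N$ and $a\in\A$, and write $\tau(a)=b/c$ with $b,c\in\A$. Then $e^{t\ptl}(b)=e^{t\ptl}(c)\,\tau(e^{t\ptl}(a))$ for all $t\in\F$, and the coefficients of $t$ give $\ptl\tau(a)=\tau\ptl(a)$.

Assume the first condition. Let $\ptl\in\N$ and $0\neq f\in\A^{\ptl}$. Choose $a\in\A$ with $\ptl(a)\neq0$. As $\tau$ commutes with both $f\ptl$ and $\ptl$, we get
$$\tau(f)\,\tau(\ptl(a))=\tau(f\ptl(a))=f\ptl(\tau(a))=f\,\tau(\ptl(a)).\eqno(2.6)$$
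Thus $\tau(f)=f$. So $\tau$ is the identity on $\Delta$, and Lemma 2.2 applies.$\qquad\Box$
\psp

The next identity expresses the multiplication of $\A^{\ptl}$ through the Lie bracket.
\psp

{\bf Lemma 2.4}. {\it For $\ptl\in\N$ and $f,g\in\A^{\ptl}$, we have}
$$\ad_{f\ptl}\,\ad_{g\ptl}=\ad_{fg\ptl}\,\ad_{\ptl}\qquad\mbox{\it on}\;\;\V.\eqno(2.7)$$

{\it Proof}. Let $\xi\in\V$ and $\eta=[\ptl,\xi]$. Then $[g\ptl,\xi]=g\eta-\xi(g)\ptl$ and $\ptl(\xi(g))=\eta(g)$. Hence
$$[f\ptl,[g\ptl,\xi]]=fg[\ptl,\eta]-g\eta(f)\ptl-f\eta(g)\ptl=fg[\ptl,\eta]-\eta(fg)\ptl,\eqno(2.8)$$
which equals $[fg\ptl,\eta]$.$\qquad\Box$
\psp

We write $\odot$ for the product in the symmetric algebra of $\V$ over $\K$. This algebra is the ring of polynomial functions on the dual space $\V^{\ast}$. For $h\in\K$, we define $dh\in\V^{\ast}$ by $dh(\xi)=\xi(h)$.
\psp

{\bf Lemma 2.5}. {\it Assume that $\cS$ is nonabelian. For $m\geq1$ and finitely many $c_i\in\F$ and $\xi_{i,j}\in\V$, set
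$$P=\sum_ic_i\,\ad_{\xi_{i,1}}\cdots\ad_{\xi_{i,m}},\qquad q=\sum_ic_i\,\xi_{i,1}\odot\cdots\odot\xi_{i,m}.\eqno(2.9)$$
If $P(\cS)=0$, then $q=0$.}
\psp

{\it Proof}. Let $\dlt\in\N$ and $0\neq h\in\A^{\dlt}$. Note that
$$h^{-r}[\xi,h^r\eta]=[\xi,\eta]+rh^{-1}\xi(h)\eta\qquad\for\;\;\xi,\eta\in\V,\;r\in\mathbb{N}.\eqno(2.10)$$
So $h^{-r}P(h^r\dlt)$ is a polynomial in $r$ with coefficients in $\V$, and its coefficient of $r^m$ is $h^{-m}q(dh)\dlt$. This polynomial vanishes on $\mathbb{N}$ because $h^r\dlt\in\cS$. Therefore $q(dh)=0$.

Choose algebraically independent elements $h_1,...,h_{n-1}\in\A^{\dlt}$. Their differentials form a $\K$-basis of the hyperplane of $\V^{\ast}$ defined by the linear form $\dlt$. We have just shown that
$$q(a_1dh_1+\cdots+a_{n-1}dh_{n-1})=0\qquad\for\;\;a_1,...,a_{n-1}\in\F.\eqno(2.11)$$
As $\F$ is infinite, $q$ vanishes on the whole hyperplane, and so $\dlt$ divides $q$. By Lemma 2.2, $q$ has infinitely many pairwise nonproportional linear factors. Hence $q=0$.$\qquad\Box$
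\psp

We close this section with the example announced in the introduction. It is not used in the proof of the Main Theorem.
\psp

{\bf Example 2.6}. Let $C$ be an open subset of the affine line with coordinate $x$, such that $0\in C$ and $\Aut(C)$ is trivial. Put $p=z^2-y^3-1$, and let $\Gamma\subset\mathbb{A}^2$ be the smooth curve $p=0$, which has genus 1. Set $R=\F[C][y,z]$ and
$$\A_{\al}=\sum_{i,j\in\mathbb{N},\;j\leq\al i}R\,p^ix^{-j}\qquad\for\;\;\al\in\{3/2,\,2\}.\eqno(2.12)$$
Then $\A_2=R[p/x^2]$ and $\A_{3/2}=R[p/x,\,p^2/x^3]$. Let $X_{\al}=\mbox{Spec}\,\A_{\al}$. Away from $x=0$, both varieties equal $(C\setminus\{0\})\times\mathbb{A}^2$. They are the pull-backs of the flat surjection $p:\mathbb{A}^2\to\mathbb{A}^1$ along the maps
$$C\times\mathbb{A}^1\ni(x,u)\mapsto x^2u,\qquad\{(x,v,w)\in C\times\mathbb{A}^2\mid xw=v^2\}\ni(x,v,w)\mapsto xv,\eqno(2.13)$$
for $\al=2$ and $\al=3/2$, respectively. Since $p$ is smooth along $\Gamma$, the variety $X_2$ is smooth, while $X_{3/2}$ is normal and singular. We claim that for both values of $\al$,
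$$\Aut(X_{\al})=\{g\in\Aut_{\F[C]}(R)\mid g(pR+x^2R)=pR+x^2R\}.\eqno(2.14)$$
From $\A_{\al}\subset R+pR[x^{-1}]$, we first get
$$R\cap x^r\A_{\al}\subset x^rR+pR\qquad\for\;\;r\in\mathbb{N}.\eqno(2.15)$$

Let $g\in\Aut(X_{\al})$. The units of $\A_{\al}$ generate the subalgebra $\F[C]$. So $g$ is the identity on $\F[C]$ and extends to an automorphism of $R[x^{-1}]$. Suppose that $g(y)=x^{-r}q$ with $r>0$ and $q\in R\setminus xR$. The surface $q=0$ in $C\times\mathbb{A}^2$ is irreducible and birational over $C$ to $C\times\mathbb{P}^1$. Every curve in a fiber of such a surface is rational, because it is dominated by a fiber component of a surface obtained from $C\times\mathbb{P}^1$ by blowing up points. But by (2.15), our surface contains $\{0\}\times\Gamma$. This contradiction shows $g(y)\in R$. The same argument applies to $z$ and to $g^{-1}$, and so $g(R)=R$.

Since $p^2/x^3\in\A_{\al}$, (2.15) gives $g(p)^2\in x^3R+pR$. The element $x$ is prime in the domain $R/pR$, and hence $g(p)\in pR+x^2R$. Together with the same fact for $g^{-1}$, this proves one inclusion in (2.14). Conversely, if $g$ belongs to the right-hand side and $j\leq\al i$, then $g(p^ix^{-j})$ is an $R$-linear combination of the elements $p^lx^{2(i-l)-j}$ with $0\leq l\leq i$. These lie in $\A_{\al}$ because $j-2(i-l)\leq\al l$. So (2.14) holds.

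A family of automorphisms of $X_{\al}$ over an affine variety $T$ fixes $x$, and thus extends to a homomorphism $R[x^{-1}]\to R[x^{-1}]\otimes\F[T]$. All its specializations preserve the other algebra $\A_{\beta}$ in (2.12), so it maps $\A_{\beta}$ into $\A_{\beta}\otimes\F[T]$. The two groups therefore have the same families, that is, $\Aut(X_2)\cong\Aut(X_{3/2})$ as ind-groups. In particular, $\cS(X_2)=\cS(X_{3/2})$. This Lie algebra is nonabelian by Lemma 2.2, because $x^2\ptl_y,\,x^2\ptl_z\in\N(X_{\al})$.

\section{Structure of the Lie Algebra Isomorphisms}

In this section, we shall show that the Lie algebra determines the function field. Let $Y$ be a second affine variety, and mark the objects attached to it with a prime: $\A',\K',\N',\cS'$. We assume that $\cS$ is nonabelian and fix a Lie algebra isomorphism
$$\sgm:\cS\to\cS'.\eqno(3.1)$$
Then $\cS'$ is nonabelian too, so the lemmas of Section 2 apply to both varieties.
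\psp

{\bf Lemma 3.1}. {\it For each $\ptl\in\N$, there exists an algebra homomorphism $\theta_{\ptl}:\A^{\ptl}\to\K'$ such that}
$$\sgm(f\ptl)=\theta_{\ptl}(f)\sgm(\ptl)\qquad\mbox{\it for}\;\;f\in\A^{\ptl}.\eqno(3.2)$$

{\it Proof}. Let $f,g\in\A^{\ptl}$. By Lemma 2.4, the operator $\ad_{\sgm(f\ptl)}\ad_{\sgm(g\ptl)}-\ad_{\sgm(fg\ptl)}\ad_{\sgm(\ptl)}$ annihilates $\cS'$. Lemma 2.5 for $Y$ gives
$$\sgm(f\ptl)\odot\sgm(g\ptl)=\sgm(fg\ptl)\odot\sgm(\ptl).\eqno(3.3)$$
Take $g=f$. The nonzero linear form $\sgm(\ptl)$ is a prime element of a polynomial ring over $\K'$, and it divides the square of $\sgm(f\ptl)$. Hence $\sgm(f\ptl)\in\K'\sgm(\ptl)$. So (3.2) defines a linear map $\theta_{\ptl}$ with $\theta_{\ptl}(1)=1$, and this map is multiplicative by (3.3).$\qquad\Box$
\psp

We must now prove that the maps $\theta_{\ptl}$ preserve the algebraic relations among elements of different kernels. Let $L$ be a field containing $\F$, and let $d_1,...,d_m,\xi\in\der L$. Let $\vf_i:\B_i\to L$, $1\leq i\leq m$, be homomorphisms of commutative $\F$-algebras. On $\B=\B_1\otimes\cdots\otimes\B_m$, with tensor products over $\F$, we define an algebra homomorphism $\vf:\B\to L$ and a linear map $\Lambda:\B\to\der L$ by
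$$\vf(f_1\otimes\cdots\otimes f_m)=\vf_1(f_1)\cdots\vf_m(f_m),\eqno(3.4)$$
$$\Lambda(f_1\otimes\cdots\otimes f_m)=\ad_{\vf_1(f_1)d_1}\cdots\ad_{\vf_m(f_m)d_m}(\xi).\eqno(3.5)$$
The following lemma reflects the fact that $\Lambda$ is a differential operator along $\vf$. Vanishing statements of a similar kind are used in the representation theory of vector fields (cf. the differentiators in [BF]).
\psp

{\bf Lemma 3.2}. {\it Let $F\in\B$.

(i) If $\vf(F)=0$, then $\Lambda(F^r)=0$ for all $r>m$.

(ii) If $\vf(F)\neq0$, then $r\mapsto\vf(F)^{-r}\Lambda(F^r)$ is a polynomial function on $\mathbb{N}$ with coefficients in $\der L$.}
\psp

{\it Proof}. For $a,u\in L$ and $d,\eta\in\der L$, we have
$$[a\,d,u\,\eta]=a\,d(u)\,\eta+au\,[d,\eta]-u\,\eta(a)\,d.\eqno(3.6)$$
Using (3.6) $m$ times and the Leibniz rule, we obtain a finite expansion
$$\Lambda(f_1\otimes\cdots\otimes f_m)=\sum_jP_{j,1}(\vf_1(f_1))\cdots P_{j,m}(\vf_m(f_m))\,\eta_j.\eqno(3.7)$$
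Here $\eta_j\in\der L$, each $P_{j,i}$ is a possibly empty product of derivations of $L$, and at most $m$ derivations occur in $P_{j,1},...,P_{j,m}$ together. None of these data depends on $f_1,...,f_m$.

Let $\mu:L^{\otimes m}\to L$ be the multiplication map, and put $G=(\vf_1\otimes\cdots\otimes\vf_m)(F)$, so that $\mu(G)=\vf(F)$. A derivation of $L$ acting on one tensor factor is a derivation of $L^{\otimes m}$. Thus $Q_j=P_{j,1}\otimes\cdots\otimes P_{j,m}$ is a product of at most $m$ derivations of $L^{\otimes m}$, and (3.7) gives
$$\Lambda(F^r)=\sum_j\mu(Q_j(G^r))\,\eta_j\qquad\for\;\;r\in\mathbb{N}.\eqno(3.8)$$
By the Leibniz rule again, there are elements $c_{j,l}\in L^{\otimes m}$, independent of $r$, such that
$$Q_j(G^r)=\sum_{l=0}^{\min\{m,r\}}r(r-1)\cdots(r-l+1)\,G^{r-l}c_{j,l}\qquad\for\;\;r\in\mathbb{N}.\eqno(3.9)$$
Applying $\mu$ to (3.9), we get (i). We also get (ii), because $r(r-1)\cdots(r-l+1)=0$ when $l>r$.$\qquad\Box$
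\psp

{\bf Lemma 3.3}. {\it There exists a field embedding $\theta:\K\to\K'$ that extends $\theta_{\ptl}$ for every $\ptl\in\N$.}
\psp

{\it Proof}. Let $\ptl_1,...,\ptl_m\in\N$. Since $\ptl_1\odot\cdots\odot\ptl_m\neq0$, Lemma 2.5 provides $\xi\in\cS$ with
$$\ad_{\ptl_1}\cdots\ad_{\ptl_m}(\xi)\neq0.\eqno(3.10)$$
Take $\B_i=\A^{\ptl_i}$. Define $\vf$ and $\Lambda$ by (3.4) and (3.5), using the inclusions $\B_i\subset\K$ and the derivations $\ptl_i,\xi$. Define $\vf'$ and $\Lambda'$ in the same way, using the homomorphisms $\theta_{\ptl_i}:\B_i\to\K'$ and the derivations $\sgm(\ptl_i),\sgm(\xi)$. Then $\Lambda(\B)\subset\cS$. By (3.2) and (3.10),
$$\Lambda'=\sgm\Lambda,\qquad\Lambda(1)\neq0,\qquad\Lambda'(1)\neq0.\eqno(3.11)$$

Suppose that $\vf(F)=0$ and $\vf'(F)\neq0$ for some $F\in\B$. By Lemma 3.2 (i) and (3.11), $\Lambda'(F^r)=0$ for all $r>m$. So the polynomial function $\vf'(F)^{-r}\Lambda'(F^r)$ of Lemma 3.2 (ii) is identically zero. At $r=0$, this contradicts $\Lambda'(1)\neq0$. As $\sgm$ is injective, the same argument works with the two sides exchanged. Hence
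$$\ker\vf=\ker\vf'.\eqno(3.12)$$

Consequently, $\vf(F)\mapsto\vf'(F)$ is a well-defined injective homomorphism from the algebra generated by $\A^{\ptl_1},...,\A^{\ptl_m}$ to $\K'$. It is the only homomorphism on this algebra that extends $\theta_{\ptl_1},...,\theta_{\ptl_m}$. So the maps obtained from the various finite subsets of $\N$ are compatible, and define an embedding $\Delta\to\K'$. It extends to $\K$ by Lemma 2.2.$\qquad\Box$
\psp

{\bf Lemma 3.4}. {\it We have $\theta\xi=\sgm(\xi)\theta$ for all $\xi\in\cS$.}
\psp

{\it Proof}. Let $\dlt,\ptl\in\N$ and $f\in\A^{\ptl}$. For $t\in\F$, put $f_t=e^{t\dlt}(f)$ and $\ptl_t=e^{t\dlt}\ptl e^{-t\dlt}$. Then $\ptl_t\in\N$ and $f_t\in\A^{\ptl_t}$. By Lemmas 3.1 and 3.3,
$$\sgm(e^{t\dlt}(f\ptl)e^{-t\dlt})=\sgm(f_t\ptl_t)=\theta(f_t)\sgm(\ptl_t).\eqno(3.13)$$
Both ends of (3.13) are polynomials in $t$ by Lemma 2.1. Their coefficients of $t$ give
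$$\sgm([\dlt,f\ptl])=\theta(\dlt(f))\sgm(\ptl)+\theta(f)[\sgm(\dlt),\sgm(\ptl)].\eqno(3.14)$$
On the other hand,
$$\sgm([\dlt,f\ptl])=[\sgm(\dlt),\theta(f)\sgm(\ptl)]=\sgm(\dlt)(\theta(f))\,\sgm(\ptl)+\theta(f)[\sgm(\dlt),\sgm(\ptl)].\eqno(3.15)$$
Thus $\theta\dlt$ and $\sgm(\dlt)\theta$ agree on every $\A^{\ptl}$. The elements on which they agree form a subfield of $\K$, which is all of $\K$ by Lemma 2.2. Since $\N$ spans $\cS$, the lemma follows.$\qquad\Box$
\psp

We can now collect the results of this section.
\psp

{\bf Theorem 3.5}. {\it There exists a unique field isomorphism $\theta:\K\to\K'$ such that}
$$\sgm(\xi)=\theta\xi\theta^{-1}\qquad\mbox{\it for}\;\;\xi\in\cS.\eqno(3.16)$$

{\it Proof}. Lemmas 3.3 and 3.4, applied to $\sgm^{-1}$, give an embedding $\theta':\K'\to\K$ with $\theta'\sgm(\xi)=\xi\theta'$ for $\xi\in\cS$. So $\theta'\theta$ commutes with $\cS$, and $\theta\theta'$ commutes with $\cS'$. Both are identity maps by Lemma 2.3. Hence $\theta$ is an isomorphism and (3.16) holds. The uniqueness also follows from Lemma 2.3.$\qquad\Box$

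\section{Proof of the Main Theorem}

We keep the assumptions of Section 3, and use $\theta$ to identify $\K'$ with $\K$. Then $\A$ and $\A'$ are two subalgebras of $\K$, and
$$\cS=\mbox{Span}_{\F}\:\N=\mbox{Span}_{\F}\:\N'.\eqno(4.1)$$
Let $\oA$ and $\oAp$ be their normalizations. Both are stable under $\cS$ by (4.1). Three lemmas comparing these algebras will precede the theorem.
\psp

{\bf Lemma 4.1}. {\it Let $\fp$ be a prime ideal of height one in $\oA$. If $\A'$ is not contained in the local ring $\oA_{\fp}$, then $\fp$ is stable under $\cS$.}
\psp

{\it Proof}. Suppose that $\fp$ is not stable. By (4.1), there exists $\dlt\in\N'$ with $\dlt(\fp)\not\subset\fp$. The discrete valuation ring $\oA_{\fp}$ is stable under $\dlt$. Let $\nu$ be its valuation and let $\pi$ be a uniformizer. Then $\dlt(\pi)$ is a unit, since otherwise $\dlt$ would preserve the maximal ideal. For a unit $u$ and an integer $r>0$, the formula
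$$\dlt(u\pi^{-r})=-ru\,\dlt(\pi)\,\pi^{-r-1}+\dlt(u)\pi^{-r}\eqno(4.2)$$
shows that $\nu(\dlt(u\pi^{-r}))=-r-1$. So no element of negative valuation is killed by a power of $\dlt$. As $\dlt$ is locally nilpotent on $\A'$, we obtain $\A'\subset\oA_{\fp}$.$\qquad\Box$
\psp

{\bf Lemma 4.2}. {\it We have $\N=\N'$, and $\SAut(X)=\SAut(Y)$ as groups of automorphisms of $\K$. Moreover, each $\ptl\in\N$ has the same kernel in $\oA$ as in $\oAp$.}
\psp

{\it Proof}. Let $\ptl\in\N$ and $a\in\A'$. There are finitely many primes of height one in $\oA$ at which $a$ has a pole. By Lemma 4.1, each of them is $\ptl$-stable, and so contains a nonzero element killed by $\ptl$. A product of powers of these elements gives $0\neq h\in\oA$ with $\ptl(h)=0$ and $ha\in\oA$. Then $\ptl^j(a)=h^{-1}\ptl^j(ha)=0$ for large $j$. Since $\ptl$ preserves $\A'$ by (4.1), we get $\ptl\in\N'$. By symmetry, $\N=\N'$.

The elements of $\K$ killed by powers of $\ptl$ form a ring containing both $\A$ and $\A'$, and the series $e^{t\ptl}$ is an automorphism of this ring. So the automorphisms $e^{t\ptl}$ of $\A$ and of $\A'$ have the same extension to $\K$. This gives $\SAut(X)=\SAut(Y)$.

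Now let $f\in\oA$ with $\ptl(f)=0$. The conductor $\{c\in\A\mid c\oA\subset\A\}$ is a nonzero $\ptl$-stable ideal, so it contains a nonzero $c\in\A^{\ptl}$. For all $r\in\mathbb{N}$, we have $cf^r\in\A^{\ptl}$, and hence $cf^r\ptl\in\cS\subset\der\A'$. Choose $b\in\A'$ with $\ptl(b)\neq0$. Then
$$\A'[f]\subset(c\,\ptl(b))^{-1}\A'.\eqno(4.3)$$
As $\A'$ is noetherian, $f$ is integral over $\A'$. The opposite inclusion of kernels follows by symmetry.$\qquad\Box$
\psp

{\bf Lemma 4.3}. {\it If $X$ admits a nontrivial action of $SL_2$, then $\oA=\oAp$.}
\psp

{\it Proof}. The action gives $\ptl_+,\ptl_-\in\N$ such that $H=[\ptl_+,\ptl_-]$ satisfies $[H,\ptl_{\pm}]=\pm2\ptl_{\pm}$. Let $M$ be either $\oA$ or $\oAp$. By Lemma 4.2, $M$ is an $sl_2$-module on which $\ptl_+$ and $\ptl_-$ are locally nilpotent. Let $M_j$ be the kernel of $\ptl_+^j$ in $M$. We have
$$\ptl_+^r\ptl_-^r(v)=r!\,H(H-1)\cdots(H-r+1)(v)\qquad\for\;\;v\in M_1,\;r\geq1.\eqno(4.4)$$
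So $H$ is locally finite on $M_1$. The operator $\ptl_+^j$ embeds $M_{j+1}/M_j$ into $M_1$, and $H\ptl_+^j=\ptl_+^j(H+2j)$. Hence $H$ is locally finite on $M$. By the Poincar\'e--Birkhoff--Witt theorem, each element of $M$ generates a finite-dimensional submodule. Thus $M$ is a sum of finite-dimensional irreducible modules, and
$$M=\sum_{j\in\mathbb{N}}\ptl_-^j(M_1).\eqno(4.5)$$
By Lemma 4.2, the subspace $M_1$ of $\K$ is the same for both choices of $M$.$\qquad\Box$
\psp

{\bf Theorem 4.4 (Main Theorem)}. {\it Let $X$ and $Y$ be affine varieties with $\cS(X)$ nonabelian. Every Lie algebra isomorphism $\cS(X)\to\cS(Y)$, and every ind-group isomorphism $\Aut(X)\to\Aut(Y)$ or $\Aut^{\circ}(X)\to\Aut^{\circ}(Y)$, is induced by a unique birational map. This map conjugates $\SAut(X)$ onto $\SAut(Y)$ and is an isomorphism between dense open subsets stable under these groups. If $X$ and $Y$ are normal and one of the conditions (a)--(d) of Section 1 holds, then it is an isomorphism $X\cong Y$.}
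\psp

{\it Proof}. For Lie algebras, the first assertion is Theorem 3.5. Let $\Phi$ be an isomorphism of ind-groups as in the statement. We use the following facts from [FK] (Theorem 0.3.2 and Sections 2 and 5). The tangent space of an ind-group at the identity is a Lie algebra, and the differential of a homomorphism is a Lie algebra homomorphism. Differentiating the action on $\A$ embeds the Lie algebra of $\Aut^{\circ}(X)$ into $\der\A$, up to a choice of sign. The $\mathbb{G}_a$-actions on $X$ are the ind-group homomorphisms $\mathbb{G}_a\to\Aut^{\circ}(X)$.

The homomorphism $t\mapsto e^{t\ptl}$ has tangent vector $\ptl$. So the differential $\sgm$ of $\Phi$ maps $\N(X)$ bijectively onto $\N(Y)$, and
$$\Phi(e^{t\ptl})=e^{t\sgm(\ptl)}\qquad\for\;\;\ptl\in\N(X),\;t\in\F.\eqno(4.6)$$
In particular, $\sgm$ restricts to a Lie algebra isomorphism $\cS(X)\to\cS(Y)$. Let $\theta$ be given by Theorem 3.5. For any $g$ in the domain of $\Phi$, applying $\Phi$ to $ge^{t\ptl}g^{-1}$ yields $\sgm(g\ptl g^{-1})=\Phi(g)\sgm(\ptl)\Phi(g)^{-1}$. By (3.16), this means that $g^{-1}\theta^{-1}\Phi(g)\theta$ commutes with $\N(X)$. Lemma 2.3 now gives
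$$\Phi(g)=\theta g\theta^{-1}.\eqno(4.7)$$
Two isomorphisms $\theta$ satisfying (4.7) differ by an automorphism of $\K$ commuting with $\SAut(X)$. So they are equal by Lemma 2.3.

For groups as well as for Lie algebras, we are now in the setting of (4.1), and $\SAut(X)=\SAut(Y)$ by Lemma 4.2. Consider the points of $X$ whose local ring in $\K$ is also the local ring of a point of $Y$. They form a dense open subset stable under $\SAut(X)$, and the birational map identifies it with the analogous subset of $Y$.

It remains to prove $\A=\A'$ when $X$ and $Y$ are normal and one of (a)--(d) holds. A normal noetherian domain is the intersection of its localizations at the primes of height one. So Lemma 4.1 shows that
$$\A'\subset\A\qquad\mbox{if $X$ has no invariant divisor}.\eqno(4.8)$$
\pse

\underline{\it Case (a)}. This is Lemma 4.3.
\pse

\underline{\it Case (b)}. Apply (4.8), and then exchange $X$ and $Y$.
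\pse

\underline{\it Case (c)}. Both $X$ and $Y$ are normal affine surfaces. By Lemma 2.2, each has two $\mathbb{G}_a$-actions whose vector fields are independent at a general point. Hence $\SAut(X)$ and $\SAut(Y)$ have open orbits. By a theorem of Gizatullin [Gi], extended to normal surfaces by Dubouloz [D] (see also [AFKKZ]), such an open orbit in a normal affine surface has finite complement. So neither surface has an invariant divisor, and Case (b) applies.
\pse

\underline{\it Case (d)}. We have $\A'\subset\A$ by (4.8), and $\Delta(X)\subset\A'$ by Lemma 4.2. If $\A$ is integral over $\Delta(X)$, then $\A\subset\A'$ because $\A'$ is normal.

Assume instead that the divisor class group of $Y$ is a torsion group, and suppose that $E$ is an invariant divisor of $Y$. A positive multiple of $E$ is the divisor of a nonconstant function $h\in\A'$. The ideal $h\A'$ is stable under $\SAut(Y)$. So for every $\ptl\in\N'=\N$, we have $\ptl(h)\in h\A'$, which forces $\ptl(h)=0$. Thus $h$ is a nonconstant regular function on $X$ fixed by all $\mathbb{G}_a$-actions. The components of a nonempty level set of $h$ are then invariant divisors of $X$, contrary to the assumption. Hence $Y$ has no invariant divisor, and Case (b) applies.$\qquad\Box$

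\vspace{0.7cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[AFKKZ]}] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, Flexible varieties and automorphism groups, {\it Duke Math. J.} {\bf 162} (2013), 767-823.

\item[{[B]}] V. V. Bavula, The groups of automorphisms of the Lie algebras of polynomial vector fields with zero or constant divergence, {\it Comm. Algebra} {\bf 45} (2017), 1114-1133.

\item[{[BF]}] Y. Billig and V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, {\it J. Reine Angew. Math.} {\bf 720} (2016), 199-216.

\item[{[CRX]}] S. Cantat, A. Regeta and J. Xie, Families of commuting automorphisms, and a characterization of the affine space, {\it Amer. J. Math.} {\bf 145} (2023), 413-434.

\item[{[D]}] A. Dubouloz, Completions of normal affine surfaces with a trivial Makar-Limanov invariant, {\it Michigan Math. J.} {\bf 52} (2004), 289-308.

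\item[{[F]}] G. Freudenburg, {\it Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Encyclopaedia of Mathematical Sciences {\bf 136}, Springer, Berlin, 2017.

\item[{[FK]}] J.-P. Furter and H. Kraft, On the geometry of the automorphism groups of affine varieties, arXiv:1809.04175.

\item[{[Gi]}] M. H. Gizatullin, Quasihomogeneous affine surfaces, {\it Math. USSR-Izv.} {\bf 5} (1971), 1057-1081.

\item[{[Gr]}] J. Grabowski, Isomorphisms and ideals of the Lie algebras of vector fields, {\it Invent. Math.} {\bf 50} (1978), 13-33.

\item[{[KYE]}] A. Kanel-Belov, J.-T. Yu and A. Elishev, On the augmentation topology of automorphism groups of affine spaces and algebras, {\it Internat. J. Algebra Comput.} {\bf 28} (2018), 1449-1485.

\item[{[K]}] H. Kraft, Automorphism groups of affine varieties and a characterization of affine $n$-space, {\it Trans. Moscow Math. Soc.} {\bf 78} (2017), 171-186.

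\item[{[KR]}] H. Kraft and A. Regeta, Automorphisms of the Lie algebra of vector fields on affine $n$-space, {\it J. Eur. Math. Soc.} {\bf 19} (2017), 1577-1588.

\item[{[LR]}] M. Leuenberger and A. Regeta, Automorphism groups of Danielewski surfaces, arXiv:1710.06045.

\item[{[LRU1]}] A. Liendo, A. Regeta and C. Urech, Characterization of affine surfaces with a torus action by their automorphism groups, arXiv:1805.03991.

\item[{[LRU2]}] A. Liendo, A. Regeta and C. Urech, On the characterization of Danielewski surfaces by their automorphism groups, {\it Transform. Groups} {\bf 27} (2022), 181-187.

\item[{[P]}] A. Perepechko, Neutral components of automorphism groups of (semi)rigid affine varieties, arXiv:2609.10401.

\item[{[R]}] A. Regeta, Characterization of $n$-dimensional normal affine $SL_n$-varieties, {\it Transform. Groups} {\bf 27} (2022), 271-293.

\item[{[RS1]}] A. Regeta and I. van Santen, Characterizing smooth affine spherical varieties via the automorphism group, {\it J. \'Ec. polytech. Math.} {\bf 8} (2021), 379-414.

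\item[{[RS2]}] A. Regeta and I. van Santen, Maximal commutative unipotent subgroups and a characterization of affine spherical varieties, {\it J. Eur. Math. Soc.}, published online (2025), arXiv:2112.04784.

\item[{[SP]}] M. E. Shanks and L. E. Pursell, The Lie algebra of a smooth manifold, {\it Proc. Amer. Math. Soc.} {\bf 5} (1954), 468-472.

\item[{[Si]}] T. Siebert, Lie algebras of derivations and affine algebraic geometry over fields of characteristic 0, {\it Math. Ann.} {\bf 305} (1996), 271-286.

\item[{[SX]}] Y. Su and X. Xu, Structure of divergence-free Lie algebras, {\it J. Algebra} {\bf 243} (2001), 557-595.

\end{description}
\end{document}
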